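\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Assumption]{assumption}
\declaretheorem[name=Definition,style=definition]{definition}
\declaretheorem[name=Remark,style=remark]{remark}

\newcommand{\abspe}{\mbox{\textsf{Abs-PE}}\xspace}

\title{Pacing Equilibria in Abstract Mechanisms without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Platforms often enforce budgets by scaling down each buyer's bids. In a pacing equilibrium, nobody overspends, and only buyers who exhaust their budgets are scaled down. Afiouni and Kroer showed that, under a suitable tie-breaking rule, such an equilibrium exists whenever higher bids by a buyer's opponents cannot increase her payment. Their proof smooths the mechanism with random noise, establishes regularity of the expected payments, and constructs a greatest feasible pacing vector.

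We give a short elementary proof of the same theorem. We average the original mechanism over $k$ rounds and raise one buyer's bid in one round at a time. However discontinuous the mechanism is, such a step changes her average payment by $O(1/k)$, and it increases no other buyer's payment. A greedy procedure therefore stops at an approximate equilibrium, and a convergent subsequence gives an exact one. The only external result used is the Bolzano--Weierstrass theorem. The proof also removes two assumptions on zero bids and shows that the tie-breaking lottery needs at most $n+1$ outcomes for $n$ buyers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A buyer on an advertising platform takes part in many allocation decisions under a single budget. To keep her within it, the platform may multiply all of her bids by a number in $[0,1]$, her \emph{pacing multiplier}. Since each buyer's spending depends on everyone's bids, the multipliers have to be chosen together. They form a \emph{pacing equilibrium} if all budgets are respected and each buyer with a multiplier below one spends her whole budget.

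\citet{conitzer2022pacing,conitzer2022multiplicative} developed this notion for first-price and second-price auctions. \citet{afiouni2026pacing} extended it to abstract mechanisms, whose allocation and payment rules may be discontinuous. Their main result (Theorem~4 of their paper) is that an equilibrium exists under some tie-breaking rule, provided that each buyer's payment is nonincreasing in her opponents' bids.

The economic reason is easy to state. If a paced buyer has money left, we raise her multiplier a little, and nobody else pays more. The difficulty is that her own payment may jump past her budget. Afiouni and Kroer remove the jumps by perturbing the bids, and most of their proof is an analysis of the perturbed mechanism. This leads to the question studied here:
\begin{quote}
\textit{Can the argument of raising a buyer with money left be carried out in the discontinuous mechanism itself?}
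\end{quote}
We show that it can. Run the mechanism $k$ times, charge average payments, and raise the multiplier in just one of the rounds. The jump is still there, but it is divided by $k$.

\subsection{Contributions}

\subsubsection{An elementary existence proof.}
We prove the existence theorem in full (Theorem~\ref{thm:existence}). The original proof has six intermediate results: closure of the feasible set under joins, continuity of the smoothed mechanism by a total-variation estimate, a log-Lipschitz bound, compactness of the smoothed feasible set, existence of its greatest element, and the equilibrium property of that element \citep[Lemmas~3--4 and Propositions~3--6]{afiouni2026pacing}. We replace all six by one lemma about a finite greedy procedure (Lemma~\ref{lem:greedy}). Both proofs end with a limit, which in our case involves only convex combinations of $n+1$ points. We use no integration, continuity estimate, lattice structure, or fixed-point theorem.

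\subsubsection{Fewer hypotheses and a small lottery.}
Apart from monotonicity, the proof uses only that payments are bounded and vanish when everyone bids zero. It does not need the original model's invariance to zero bids, its continuity of payments as opponents' bids vanish, or the measurability implicit in taking expectations. The resulting tie-breaking rule changes the mechanism at a single bid profile, where it mixes at most $n+1$ limit outcomes.

\subsection{Implications for Platform Design}
The greedy procedure can be run with black-box access to payments. Suppose that values are at most $\bar V$. After at most $nk^2$ evaluations of the payment rule, it returns a cycle of $k$ rounds in which each buyer uses at most two multipliers, at distance $1/k$. Average payments respect all budgets, and any buyer who is paced in some round comes within $\bar V/k$ of hers. A platform that allocates repeatedly can follow this cycle with its existing tie-breaking rule.

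\subsection{Additional Related Literature}

The closest work is \citet{afiouni2026pacing}, from which we take the model, the theorem, and the plan of raising buyers with slack and then passing to a limit. We know of no other published proof of the theorem in this generality. The raising argument appears for first-price auctions in \citet{conitzer2022pacing}. It is a form of the classical least-element principle for complementarity problems with $Z$-functions \citep{tamir1974minimality}. The notion of tie-breaking comes from \citet{babaioff2020non} and is in the spirit of the endogenous sharing rules of \citet{simon1990discontinuous}.

Smoothing is the usual treatment of discontinuities in this literature. \citet{borgs2007dynamics} perturb first-price auctions to make budget dynamics converge. For other auction formats, \citet{conitzer2022multiplicative} combine smoothing with the Debreu--Fan--Glicksberg theorem, and \citet{dutting2026autobidding} combine it with Brouwer's theorem. One could also apply Kakutani's theorem to the convexified mechanism, after checking upper hemicontinuity; see \citet{cromme1991fixed} for fixed-point results on discontinuous maps. Fixed-point arguments have the advantage of not needing monotonicity, but they leave the main work to the topological theorem. Indeed, without monotonicity the existence statement implies Brouwer's theorem (Remark~\ref{rem:brouwer}).

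Our ingredients also have precedents. Ascending in small discrete steps and then letting the step vanish is familiar from markets with gross substitutes \citep{kelso1982job}. The auction algorithm of \citet{garg2006auction} sells each good at two adjacent price levels and moves it gradually to the higher one, much as we do with multipliers. Our schedule is a finite form of rounding all coordinates with a common threshold, as in the extension of \citet{lovasz1983submodular}. What we add is the observation that this averaging can replace the entire smoothing analysis for abstract mechanisms.

\section{Model}\label{sec:model}

We follow the notation of \citet{afiouni2026pacing}. The buyers are $N=\{1,\dots,n\}$, and the outcomes form a nonempty compact set $X\subseteq\mathbb R^d$. Bids belong to a set $V$ of functions $X\to\mathbb R_{\ge0}$, ordered pointwise. Each buyer $i$ has a budget $B_i>0$ and a valuation $v_i\in V$ with $0\le v_i\le\bar V<\infty$. A \emph{pacing vector} $\alpha\in[0,1]^n$ induces the bid profile $\alpha\cdot v=(\alpha_1v_1,\dots,\alpha_nv_n)$, and all such profiles lie in $V^n$.

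A mechanism $\mathcal M=(x,p)$ is a pair of maps $x:V^n\to X$ and $p:V^n\to\mathbb R^n_{\ge0}$, giving the outcome and the payments. It is individually rational, meaning that $p_i(b)\le b_i(x(b))$ for all $i$ and $b$. In particular,
\begin{equation}\label{eq:ir}
0\le p_i(\alpha\cdot v)\le\alpha_i\bar V\qquad\text{for all }i\in N\text{ and }\alpha\in[0,1]^n.
\end{equation}

\begin{definition}[Pacing equilibrium]\label{def:pe}
A pacing vector $\alpha$ is a \emph{pacing equilibrium} (\abspe) of $\mathcal M$ if the following hold for every buyer $i$:
\begin{itemize}
\item \emph{(Budget feasibility).} $p_i(\alpha\cdot v)\le B_i$.
\item \emph{(No unnecessary pacing).} If $p_i(\alpha\cdot v)<B_i$, then $\alpha_i=1$.
\end{itemize}
\end{definition}

At a discontinuity, the platform may randomize among the limits of outcomes at nearby bids.

\begin{definition}[Tie-breaking]\label{def:tie}
For a bid profile $b$, let $\hat x(b)$ be the set of all limits of $(x(b^m),p(b^m))$ along sequences $b^m\to b$, and let $\hat X(b)$ be its convex hull. A \emph{tie-breaking rule} for $\mathcal M$ is a pair of maps $(x',p')$ with $(x'(b),p'(b))\in\hat X(b)$ for every $b$. An \abspe under this rule is a vector that satisfies Definition~\ref{def:pe} with $p'$ in place of $p$.
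\end{definition}

Constant sequences show that $(x(b),p(b))\in\hat X(b)$. The only other sequences we use have the form $\alpha^m\cdot v$ with $\alpha^m\to\alpha$. These converge to $\alpha\cdot v$ uniformly on $X$, so convergence of bids may be read as either pointwise or uniform.

\section{Existence of \abspe}\label{sec:existence}

We impose the same monotonicity condition as \citet{afiouni2026pacing}. It places no restriction on how a buyer's payment depends on her own bid.

\begin{assumption}[Opponent inverse monotonicity]\label{ass:mono}
For every buyer $i$ and all bid profiles $b,b'$, if $b_i'=b_i$ and $b_j'\ge b_j$ for all $j\ne i$, then $p_i(b')\le p_i(b)$.
\end{assumption}

\paragraph{Example.}
It is not enough to raise multipliers in a single run of the mechanism. Let two buyers with value $1$ and budget $1/3$ compete for one item in a first-price auction, with ties won by buyer~1. The greatest budget-feasible vector is $(1/3,1/3)$. Revenue there is $1/3$ under every tie-breaking rule, so some buyer is unnecessarily paced. An equilibrium is found at $(2/3,2/3)$, with each buyer winning half of the time. To get there, the buyers must be able to take turns.

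\medskip
We first let them do so over $k$ rounds, and then send $k$ to infinity. The two proofs are given in full in Appendix~\ref{app:proofs}.

\subsection{Averaging over rounds}

Fix an integer $k\ge1$. Give each buyer a counter $z_i\in\{0,1,\dots,k^2\}$. Define her multiplier in round $t\in\{0,\dots,k-1\}$ and her average payment by
\begin{equation}\label{eq:schedule}
a_i^t(z)=\frac1k\left\lfloor\frac{z_i+t}{k}\right\rfloor\in[0,1],
\qquad
P_i(z)=\frac1k\sum_{t=0}^{k-1}p_i\bigl(a^t(z)\cdot v\bigr).
\end{equation}
As the counter grows, the rounds take turns receiving a raise of $1/k$. For $k=3$, a buyer's multipliers in the three rounds pass through
\[
(0,0,0),\quad(0,0,\tfrac13),\quad(0,\tfrac13,\tfrac13),\quad(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac13,\tfrac13,\tfrac23),\quad\dots,\quad(1,1,1).
\]
Each step affects one round, so any buyer with $\bar V/k$ of her budget left can afford it. Taking such steps for as long as possible gives the following.

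\begin{restatable}[Approximate equilibrium over $k$ rounds]{lemma}{greedy}\label{lem:greedy}
Under Assumption~\ref{ass:mono}, for every $k\ge1$ there is $z\in\{0,\dots,k^2\}^n$ such that every buyer $i$ has $P_i(z)\le B_i$, and every buyer $i$ with $z_i<k^2$ has $P_i(z)>B_i-\bar V/k$.
\end{restatable}

\subsection{Passing to the limit}

All $k$ rounds use multipliers within $1/k$ of $z/k^2$. As $k$ grows along a subsequence, they merge into one pacing vector, and the average over rounds becomes a tie-breaking lottery at that vector.

\begin{restatable}[Existence of \textsf{Abs-PE}]{theorem}{existence}\label{thm:existence}
Let $\mathcal M$ satisfy Assumption~\ref{ass:mono}. For all valuations and budgets, $\mathcal M$ has an \abspe $\alpha^*$ under some tie-breaking rule. The rule can be chosen to agree with $\mathcal M$ except at $b^*=\alpha^*\cdot v$, where it is a convex combination of at most $n+1$ points of $\hat x(b^*)$.
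\end{restatable}

The first conclusion is Theorem~4 of \citet{afiouni2026pacing}. The next remark is not needed for the proof. It explains why an argument that ignores Assumption~\ref{ass:mono} must use, or reprove, a fixed-point theorem.

\begin{remark}[The role of monotonicity]\label{rem:brouwer}
With Assumption~\ref{ass:mono} deleted, Theorem~\ref{thm:existence} implies Brouwer's theorem. Let $g$ be a continuous self-map of $[1/3,2/3]^n$, extended to $\mathbb R^n$ by first projecting onto this cube. Let $X$ be a single point, so that bids are nonnegative numbers, and set $v_i=3$, $B_i=1$, and $p_i(b)=b_i/(3g_i(b/3))$. This mechanism is individually rational. It is also continuous, so tie-breaking has no effect. Since $p_i(\alpha\cdot v)=\alpha_i/g_i(\alpha)$, budget feasibility gives $\alpha_i\le g_i(\alpha)<1$ for all $i$. No unnecessary pacing then forces $\alpha=g(\alpha)$.
\end{remark}

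\section{Conclusion}

Under opponent inverse monotonicity, the existence of pacing equilibria follows from a finite greedy procedure and one convergent subsequence. When a bid is raised, monotonicity protects the budgets of the other buyers, and averaging over rounds protects the budget of the buyer who raised it. Smoothing remains useful for other results of \citet{afiouni2026pacing}, such as the greatest-element description of smoothed equilibria and the convergence of budget dynamics, which we have not revisited.

\begin{thebibliography}{99}

\bibitem[Afiouni and Kroer(2026)]{afiouni2026pacing}
S.~Afiouni and C.~Kroer.
\newblock Pacing equilibria in abstract mechanisms.
\newblock arXiv:2609.27285, 2026.

\bibitem[Babaioff et~al.(2020)]{babaioff2020non}
M.~Babaioff, R.~Cole, J.~Hartline, N.~Immorlica, and B.~Lucier.
\newblock Non-quasi-linear agents in quasi-linear mechanisms.
\newblock arXiv:2012.02893, 2020.

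\bibitem[Borgs et~al.(2007)]{borgs2007dynamics}
C.~Borgs, J.~Chayes, N.~Immorlica, K.~Jain, O.~Etesami, and M.~Mahdian.
\newblock Dynamics of bid optimization in online advertisement auctions.
\newblock In \emph{Proceedings of the 16th International Conference on World Wide Web}, pages 531--540, 2007.

\bibitem[Conitzer et~al.(2022a)]{conitzer2022pacing}
V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~E. Stier-Moses, E.~Sodomka, and C.~A. Wilkens.
\newblock Pacing equilibrium in first price auction markets.
\newblock \emph{Management Science}, 68(12):8515--8535, 2022.

\bibitem[Conitzer et~al.(2022b)]{conitzer2022multiplicative}
V.~Conitzer, C.~Kroer, E.~Sodomka, and N.~E. Stier-Moses.
\newblock Multiplicative pacing equilibria in auction markets.
\newblock \emph{Operations Research}, 70(2):963--989, 2022.

\bibitem[Cromme and Diener(1991)]{cromme1991fixed}
L.~J. Cromme and I.~Diener.
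\newblock Fixed point theorems for discontinuous mapping.
\newblock \emph{Mathematical Programming}, 51:257--267, 1991.

\bibitem[D\"utting et~al.(2026)]{dutting2026autobidding}
P.~D\"utting, Y.~Li, R.~Paes~Leme, K.~Spendlove, and Y.~Teng.
\newblock Autobidding equilibria in sponsored shopping.
\newblock arXiv:2602.21966, 2026.

\bibitem[Garg and Kapoor(2006)]{garg2006auction}
R.~Garg and S.~Kapoor.
\newblock Auction algorithms for market equilibrium.
\newblock \emph{Mathematics of Operations Research}, 31(4):714--729, 2006.

\bibitem[Kelso and Crawford(1982)]{kelso1982job}
A.~S. Kelso and V.~P. Crawford.
\newblock Job matching, coalition formation, and gross substitutes.
\newblock \emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem[Lov\'asz(1983)]{lovasz1983submodular}
L.~Lov\'asz.
\newblock Submodular functions and convexity.
\newblock In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

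\bibitem[Simon and Zame(1990)]{simon1990discontinuous}
L.~K. Simon and W.~R. Zame.
\newblock Discontinuous games and endogenous sharing rules.
\newblock \emph{Econometrica}, 58(4):861--872, 1990.

\bibitem[Tamir(1974)]{tamir1974minimality}
A.~Tamir.
\newblock Minimality and complementarity properties associated with $Z$-functions and $M$-functions.
\newblock \emph{Mathematical Programming}, 7:17--31, 1974.

\end{thebibliography}

\appendix

\section{Missing Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:greedy}}
\greedy*
\begin{proof}
Start from $z=0$, where all payments are zero by~\eqref{eq:ir}. As long as some buyer $i$ has $z_i<k^2$ and $P_i(z)\le B_i-\bar V/k$, choose one such buyer and add $1$ to $z_i$.

Each step keeps all buyers within budget. Indeed, by~\eqref{eq:schedule}, its only effect on bids is to raise buyer $i$'s bid in the unique round $t$ for which $k$ divides $z_i+t+1$. Her payment in that round lies in $[0,\bar V]$ before and after the step, so $P_i$ grows by at most $\bar V/k$ and remains at most $B_i$. For $j\ne i$, Assumption~\ref{ass:mono} shows that $P_j$ does not increase.

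The procedure stops after at most $nk^2$ steps. At that point, every buyer with $z_i<k^2$ has $P_i(z)>B_i-\bar V/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
\existence*
\begin{proof}
For each $k$, take $z$ from Lemma~\ref{lem:greedy} and set $\alpha^k=z/k^2$. As $t$ runs from $0$ to $k-1$, the integer $\lfloor(z_i+t)/k\rfloor$ is nondecreasing and equals $\lfloor z_i/k\rfloor$ or $\lfloor z_i/k\rfloor+1$. Thus each coordinate $a_i^t(z)$ stays within $1/k$ of $\alpha_i^k$ and changes at most once, so the rounds use at most $n+1$ distinct pacing vectors. List them as $\beta^{k,0},\dots,\beta^{k,n}$, and let $\lambda^k_r$ be the fraction of rounds that use $\beta^{k,r}$. If there are fewer than $n+1$, pad the list with copies of weight zero.

The vectors $\alpha^k$, the weights $\lambda_r^k$, and the pairs $\bigl(x(\beta^{k,r}\cdot v),p(\beta^{k,r}\cdot v)\bigr)\in X\times[0,\bar V]^n$ form finitely many bounded sequences in $k$. Pass to a subsequence along which they all converge, to $\alpha^*$, $\lambda_r$, and $(x^r,p^r)$ respectively, and put $b^*=\alpha^*\cdot v$. Since $\beta^{k,r}\to\alpha^*$, each $(x^r,p^r)$ lies in $\hat x(b^*)$. The weights $\lambda_r$ are nonnegative and sum to one, so
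\[
(x^*,p^*):=\sum_{r=0}^n\lambda_r\,(x^r,p^r)\in\hat X(b^*).
\]
Hence selecting $(x^*,p^*)$ at $b^*$, and $(x(b),p(b))$ at every other $b$, is a tie-breaking rule.

Buyer $i$'s payment $p_i^*$ is the limit of $\sum_r\lambda_r^k\,p_i(\beta^{k,r}\cdot v)$, which is her average payment in Lemma~\ref{lem:greedy}. Therefore $p_i^*\le B_i$. If $\alpha_i^*<1$, then $\alpha_i^k<1$ for all large $k$ in the subsequence. For these $k$ her average payment exceeds $B_i-\bar V/k$, and so $p_i^*=B_i$. Thus $\alpha^*$ is an \abspe under this rule.
\end{proof}

\end{document}
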